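\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Curves with few places at infinity on algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a curve on a smooth projective surface, with $n$ components of positive self-intersection meeting in nodes. We prove that only finitely many curves, of any genus, have fewer than $n$ places on $B$, with one class of exceptions which we determine. For very ample components we give criteria for emptiness and, when $n=3$, a sharp bound on the size of the algebraic exceptional set.
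\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Throughout, $S$ is a smooth connected complex projective surface and $B=B_1\cup\dots\cup B_n\subset S$, with $n\geq 2$, is an \emph{$n$C-curve} in the sense of Caporaso and Turchet \cite{CT2}. This means that the $B_i$ are distinct integral curves, and that the set $N$ of points lying on more than one of them consists of nodes of $B$. If $C\not\subset B$ is an integral curve with normalization $\nu:C^\nu\to C$, we call the points of $\nu^{-1}(B)$ the \emph{places} of $C$. We study the sets
$$
\Hyp(B,k):=\{C\subset S:\ C \text{ integral curve},\ |\nu^{-1}(B)|\leq k\}.
$$
Lang's algebraic exceptional set $\cE(B)$, formed by the curves with $2g(C)-2+|\nu^{-1}(B)|\leq 0$, is contained in $\Hyp(B,2)$.

A very ample divisor is \emph{primitive} if it is not a nontrivial multiple of a very ample divisor. For very ample $B_i$, the main theorem of \cite{CT2} states that $\Hyp(B,2)$ is finite if $n\geq 4$, or if $n=3$ and two components are not primitive. Our main result removes the assumptions of very ampleness and primitivity, allows $n-1$ places instead of two, and gives a necessary and sufficient condition.

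\begin{thm}\label{th:main}
Assume $B_i^2>0$ for every $i$. Then $\Hyp(B,n-2)$ is finite. The set $\Hyp(B,n-1)$ is infinite if and only if both of the following hold:
\begin{enumerate}[(i)]
\item $B_i\cdot B_j=1$ for all $i,j$;
\item after renumbering, $dB_1\sim a_2B_2+\dots+a_nB_n$ for some integers $d\geq 1$ and $a_i\geq 0$ with $\gcd(a_i,d)=1$ for every $i$.
\end{enumerate}
\end{thm}

For very ample components, the only exceptions are the arrangements of lines in $\PP^2$. The number $n-1$ cannot be replaced by $n$, even for plane curves of large degree, and neither the positivity nor the nodal assumption can be dropped; see Remark~\ref{rk:sharp}.

In the very ample case we obtain more precise results.

\begin{thm}\label{th:va}
Assume that every $B_i$ is very ample.
\begin{enumerate}
\item If $B_i\sim m_iH_i$ with $H_i$ very ample and $m_i\geq n$ for every $i$, then $\Hyp(B,n-1)$ is empty. The bound on the $m_i$ is sharp.
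\item Let $S\not\cong\PP^2$, and let $B$ be general in $|B_1|\times\dots\times|B_n|$. Then $\Hyp(B,n-2)$ is empty, and $\Hyp(B,n-1)$ is nonempty if and only if $S$ is a $\PP^1$-bundle of which all the $B_i$ are sections.
\item Let $n=3$, and assume that $B$ is not a union of three lines in $\PP^2$. Then $\Hyp(B,2)=\cE(B)$ and
$$|\cE(B)|\leq \tfrac23|N|^2.$$
Equality is attained on a quadric, and the order of growth is optimal.
\end{enumerate}
\end{thm}

Here ``general'' refers to a nonempty Zariski open set. Theorem~\ref{th:main} is proved in Section~\ref{sec:hyp}. For Theorem~\ref{th:va} see Propositions~\ref{pr:mult}, \ref{pr:gen}, \ref{pr:types} and Theorem~\ref{th:count}. Part (3) answers \cite[Question 1]{CT2} in quantitative form. Part (2) answers \cite[Question 2]{CT2}, the case of the plane being in \cite{CT1}. For $n=3$, part (1) corrects the assertion of \cite{CT2} that $\cE(B)$ is empty when no component is primitive, which fails for three conics; see Remark~\ref{rk:conics}.

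Curves $B$ with three components were studied by Caporaso and Turchet on $\PP^2$ \cite{CT1} and by Chen on Hirzebruch surfaces \cite{Chen}. For ramified covers of $\mathbb G_m^2$, Corvaja and Zannier \cite{CZ} bound the degree of a curve in terms of its genus and number of places. Very recently Guo, Hou and Xie \cite[Theorem 1.2]{GHX}, using work of OpenAI on Vojta's conjecture, obtained the finiteness of $\cE(B)$ for all simple normal crossing pairs of log general type. We therefore claim no novelty for the bare finiteness of $\cE(B)$. Theorem~\ref{th:main} puts no bound on the genus, and its conclusion is not governed by $K_S+B$: the set $\Hyp(B,2)$ can be infinite for three ample curves on a surface of general type (Remark~\ref{rk:godeaux}).

Counting places while ignoring the genus is in the spirit of Runge's method. Levin's higher-dimensional Runge condition \cite{Levin} reads $n>2k$ in our setting, whereas Theorem~\ref{th:main} reaches $n>k$, the classical condition for curves. The use of transversality in the case of a single place appears in the work of Levin and Wang \cite{LW}. Xie \cite{Xie} studies finite sets of valuations at infinity of $\mathbb A^2$ through their intersection numbers, an idea related to Lemma~\ref{lm:limit}.

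\subsection{Brody hyperbolicity}
According to \cite[Theorem 1.2]{GHX}, if $B$ has simple normal crossings and $K_S+B$ is big, then every nonconstant holomorphic map $\C\to S\smallsetminus B$ has image in a curve of $\cE(B)$. If $S\not\cong\PP^2$ and $B$ has $n\geq3$ ample components, then $K_S+B$ is ample by the cone theorem. Theorem~\ref{th:va} thus has the following consequence, which is the only statement of this paper relying on \cite{GHX}.

\begin{cor}
Let $S\not\cong\PP^2$, and let $B$ be general with $n\geq 3$ very ample components. Then $S\smallsetminus B$ is Brody hyperbolic, except when $n=3$ and $S$ is a $\PP^1$-bundle of which the $B_i$ are sections.
\end{cor}

\section{Preliminaries}

From now on $B_i^2>0$ for every $i$, so that $B_i$ is nef and big. We write $\equiv$ for numerical equivalence. By the Hodge index theorem, $(\gamma\cdot B_i)^2\geq\gamma^2B_i^2$ for every $\gamma\in N^1(S)_\R$, with equality only if $\gamma$ is proportional to $B_i$. In particular $B_i\cdot B_j\geq 1$, and equality implies $B_i\equiv B_j$. The integral curves disjoint from a given $B_i$ are finite in number and have negative definite intersection matrix.

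We use the Kawamata--Viehweg theorem in the following form, which on a surface needs no normal crossing assumption \cite[Theorem 5.1]{Sakai}:
\begin{equation}\label{eq:KV}
H^1(S,\cO_S(-\lceil L\rceil))=0\quad\text{for every nef and big $\Q$-divisor } L.
\end{equation}
We also recall that an integral curve $C$ of degree $d$ in projective space has $2p_a(C)\leq(d-1)(d-2)$, and that $\mult_p(C)<d$ for all $p$ unless $d=1$.

We call the local intersection number $(C\cdot B_i)_p$ the \emph{contact} of $C$ with $B_i$ at $p$. The first three lemmas are standard.

\begin{lemma}\label{lm:branch}
Let $z,w$ be local coordinates at $p$, and let $C$ be a branch at $p$ on which $z,w$ have finite orders $a,b$.
\begin{enumerate}[(a)]
\item The equation of $C$ contains $z^b$ and $w^a$, and each of its monomials $z^uw^v$ satisfies $au+bv\geq ab$. In particular $\mult_p(C)=\min(a,b)$.
\item If $C'$ is another branch, with orders $a',b'$, then $(C\cdot C')_p\geq\min(ab',a'b)$.
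\item $2\delta_C(p)\geq(a-1)(b-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) says that the Newton polygon of an irreducible germ $f$ is a segment. Restricting $f$ to $C'$ gives (b). For (c), $2\delta_C(p)$ is the Milnor number of $f$. By semicontinuity it is at least that of $f+\lambda(z^b+w^a)$ for general $\lambda$. This germ is semi-quasihomogeneous, with Milnor number $(a-1)(b-1)$.
\end{proof}

\begin{lemma}\label{lm:lef}
If $D\equiv 0$ and $\cO_S(D)|_{B_i}$ is trivial for some $i$, then $D\sim 0$.
\end{lemma}

\begin{proof}
By \eqref{eq:KV} we have $H^1(S,\cO_S(D-B_i))=0$. Hence $\cO_S(D)$ has a nonzero section, which cannot vanish anywhere.
\end{proof}

\begin{lemma}\label{lm:unit}
Let $f$ be a nonconstant rational function on a smooth projective curve of genus $g$, with at most $r$ distinct zeros and poles. For $\lambda\in\C^*$, every zero of $f-\lambda$ has order at most $2g+r-1$.
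\end{lemma}

\begin{proof}
The form $df/f$ has at most $2g-2+r$ zeros, counted with multiplicity.
\end{proof}

A \emph{star} is a tree with at least one edge, all of whose edges contain a common vertex, its center.

\begin{lemma}\label{lm:tree}
Let $T$ be a finite tree with at least one edge. For each edge $p$ and each end $i$ of $p$ let $x_{p,i}\geq0$, and assume $\sum_{p}x_{p,i}=1$ for every vertex $i$. Put $\pi_p=x_{p,i}x_{p,i'}$, where $i,i'$ are the ends of $p$. Then
$$\textstyle\sum_p\pi_p\geq1.$$
If equality holds, the edges with $\pi_p>0$ form a star $T_0$. Moreover, the remaining edges can be labelled $Q_l$ by the vertices $l\notin T_0$, so that $l$ is an end of $Q_l$, $x_{Q_l,l}=1$, and $x_{Q_l,i}=0$ at the other end $i$.
\end{lemma}

\begin{proof}
Let each vertex $i$ choose one of its edges, independently of the other vertices, taking $p$ with probability $x_{p,i}$. Then $\sum\pi_p$ is the expected number of edges chosen twice. There is one more vertex than there are edges, so some edge is always chosen twice. This proves the inequality.

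Suppose equality holds. Then almost surely exactly one edge is chosen twice, and hence every other edge is chosen once. Two disjoint edges with $\pi_p>0$ would both be chosen twice with positive probability, so the edges with $\pi_p>0$ form a star $T_0$. If $\pi_p=0$, one end never chooses $p$, so the other end $l$ always does, and $l\notin T_0$. The map $p\mapsto l$ is injective, and by counting it is a bijection onto the vertices outside $T_0$.
\end{proof}

\section{Hypertangency}\label{sec:hyp}

\begin{lemma}\label{lm:graph}
Let $C\in\Hyp(B,n-1)$ meet every $B_i$. There is a set $I$ of at least two indices such that every point of $C\cap\bigcup_{i\in I}B_i$ is a unibranch point of $C$ lying on two of the $B_i$ with $i\in I$, and these points are the edges of a tree with vertex set $I$.
\end{lemma}

\begin{proof}
Form a graph with vertices $1,\dots,n$ and one edge for each place of $C$. A place over $B_i\cap B_j$ joins $i$ to $j$, and a place over $B_i\smallsetminus N$ is a loop at $i$. Some connected component has fewer edges than vertices, hence is a tree. It is not a single vertex, as $C$ meets every $B_i$.
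\end{proof}

We call this a \emph{tree of $C$}, and we identify its edges with points of $N$. Only finitely many trees can occur.

In the next three statements $(C_j)_{j\geq1}$ is a sequence of distinct curves with the same tree $T$, with vertex set $\{1,\dots,t\}$. Only the components $B_1,\dots,B_t$ play a role.

\begin{lemma}\label{lm:limit}
After passing to a subsequence and renumbering, there is $s$, with $2\leq s\leq t$, such that the following hold.
\begin{enumerate}[(a)]
\item $B_1,\dots,B_s$ have the same numerical class $H$, and $H^2=1$. Setting $d_j=C_j\cdot H$, we have $C_j/d_j\to H$ in $N^1(S)_\R$.
\item For $2\leq i\leq s$ the point $P_i=B_1\cap B_i$ is an edge of $T$, and
$$(C_j\cdot B_i)_{P_i}/d_j\to1,\qquad (C_j\cdot B_1)_{P_i}/d_j\to\alpha_i>0,\qquad \alpha_2+\dots+\alpha_s=1.$$
\item The other edges are points $Q_l\in B_l$, for $s<l\leq t$. We have $(C_j\cdot B_l)_{Q_l}/d_j\to b_l:=H\cdot B_l$, while the contact $c_{l,j}$ of $C_j$ at $Q_l$ with the other component satisfies $c_{l,j}/d_j\to0$.
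\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_j$ be the degree of $C_j$ for a fixed ample divisor. We may assume that $C_j/\lambda_j$ converges to a class $\gamma\neq0$, and that $(C_j\cdot B_i)_p/\lambda_j\to a_{p,i}$ for every edge $p$ and each end $i$ of $p$. Applying Lemma~\ref{lm:branch}(b) to $C_j$ and $C_{j+1}$ and passing to the limit, we get
$$\textstyle\gamma^2\geq\sum_pa_{p,i}a_{p,i'}\geq 0.$$
By the Hodge index theorem, $\gamma_i:=\gamma\cdot B_i=\sum_pa_{p,i}$ is positive for all $i\leq t$. Rescale the $\lambda_j$ by a constant so that $\min\gamma_i=1$, and apply Lemma~\ref{lm:tree} to $x_{p,i}=a_{p,i}/\gamma_i$. For every $h$ with $\gamma_h=1$ we obtain
$$\textstyle 1\geq\gamma^2B_h^2\geq\gamma^2\geq\sum_p\gamma_i\gamma_{i'}\pi_p\geq\sum_p\pi_p\geq1.$$
Thus equality holds throughout. It follows that $B_h^2=1$ and $\gamma\equiv B_h$ for every such $h$, and that $\gamma_i=1$ for every vertex $i$ of the star $T_0$. Number these vertices $1,\dots,s$, with center $1$. Then $d_j/\lambda_j\to1$, and the remaining assertions follow from the equality case of Lemma~\ref{lm:tree}.
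\end{proof}

This already proves Theorem~\ref{th:main} when no two components meet in a single point. In the remaining case the intersection numbers give no contradiction, and we construct rational functions from the curves $C_j$.

\begin{prop}\label{pr:ones}
We have $B_l\equiv H$ for every $l\leq t$.
\end{prop}

\begin{proof}
We may assume $s<t$, and we must show that $b_l=1$ for all $l>s$. Since $T$ is connected, there is $h>s$ with $Q_h\in B_1\cup\dots\cup B_s$. If $s=2$, then Lemma~\ref{lm:limit} is symmetric in $B_1$ and $B_2$, and we arrange that $Q_h\in B_1$. Put $B'=B_2\cup\dots\cup B_s$.

\smallskip
\emph{Step 1: a rational function.} Fix $j_0$. The vectors
$$v_j=(C_j-d_jH,\ c_{s+1,j},\dots,c_{t,j})\in N^1(S)_\Q\oplus\Q^{t-s}$$
satisfy $v_j/d_j\to0$. So no linear form takes $v_j$ to $d_j$ for all $j\geq j_0$. Hence there are integers $r_j$, for $j\geq j_0$, almost all zero, with
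$$\textstyle\sum r_jv_j=0,\qquad e:=\sum r_jd_j\neq0.$$
The divisor $\Delta=\sum r_jC_j-eB_1$ is numerically trivial. Using $\sum_jr_jc_{l,j}=0$ and comparing degrees, we find the equalities of divisors
\begin{equation}\label{eq:restr}
\Delta|_{B_i}=0\quad(2\leq i\leq s),\qquad \Delta|_{B_l}=e\,(b_lQ_l-B_1|_{B_l})\quad(l>s).
\end{equation}
By Lemma~\ref{lm:lef}, $\Delta=\dv\phi$ for a rational function $\phi$. By \eqref{eq:restr}, for $l>s$ the restriction $\theta_l$ of $e^{-1}d\phi/\phi$ to $B_l^\nu$ does not depend on $j_0$ or on the $r_j$.

\smallskip
\emph{Step 2: expansion along $B'$.} The integers $x$ for which $x(\sum_{i=2}^s\alpha_iB_i-B_1)$ is the divisor of a rational function form a group $\tau\Z$, with $\tau\geq0$. Let $y$ be a function corresponding to $x=\tau$; it is constant if $\tau=0$. We claim:

\smallskip
\noindent$(*)$ \emph{Given $m\geq1$, if $j_0$ is large there is a polynomial $F$ such that $\phi-F(y)$ vanishes to order at least $m$ along each of $B_2,\dots,B_s$.}
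\smallskip

Choose an integer $M\geq m\max_i(1/\alpha_i+t)$. Then choose $0<\epsilon<1/M$ so small that, for $2\le i\le s$ and all integers $0\leq x,x'\leq M$,
\begin{equation}\label{eq:eps}
x\leq(1/\alpha_i+t\epsilon)x'\quad\Longrightarrow\quad\alpha_ix\leq x'.
\end{equation}
Let $q$ be an edge of $T$ lying on $B'$. It lies on exactly one $B_i\subset B'$. Take coordinates at $q$ in which $B_i=\{w=0\}$ and the other component is $\{z=0\}$. Put $\kappa_q=1/\alpha_i+\epsilon$ if $q=P_i$, and $\kappa_q=\epsilon$ otherwise. Consider the ring
$$\textstyle R_q=\bigl\{\sum_{v\geq0}g_v(z)w^v\in\C((z))[[w]]:\ \ord g_v\geq-\kappa_qv\text{ for all }v\bigr\}.$$
Its elements with $\ord g_0=0$ are units. Let $R$ be the ring of rational functions on $S$ which are regular at the points of $B'$ other than the edges, and belong to $R_q$ at each edge $q\in B'$. Then $y\in R$.

Let $f_j$ be the equation of $C_j$ at $q$, and let $\beta_j=(C_j\cdot B_i)_q$. By Lemmas~\ref{lm:branch}(a) and \ref{lm:limit}, $f_j/z^{\beta_j}$ is a unit of $R_q$ for large $j$. Since $\Delta|_{B_i}=0$, the function $\phi$ equals $\prod(f_j/z^{\beta_j})^{r_j}$ up to a unit of $\C[[z,w]]$. Hence $\phi\in R$ if $j_0$ is large.

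Now let $0\neq\psi\in R$. Put $x_i=\ord_{B_i}\psi\geq0$ for $2\leq i\leq s$, and set
$$\textstyle x=\sum x_i,\qquad D=\dv\psi-\sum x_iB_i.$$
The divisor $D|_{B_i}$ has degree $-x$. It is effective away from the edges, and has multiplicity at least $-\kappa_qx_i$ at an edge $q$. Therefore
\begin{equation}\label{eq:x}
x\leq(1/\alpha_i+t\epsilon)x_i\qquad(2\leq i\leq s).
\end{equation}
If $x>M$, this gives $x_i\geq m$ for all $i$.

If $x\leq M$, then \eqref{eq:eps} and \eqref{eq:x} give $x_i\geq\alpha_ix$ for all $i$. Both sides have sum $x$, so $x_i=\alpha_ix$. As $\epsilon x_2<1$, the multiplicity of $D|_{B_2}$ is at least $-x$ at $P_2$, and is nonnegative elsewhere. Hence $D|_{B_2}=-xP_2$. By Lemma~\ref{lm:lef}, the numerically trivial divisor $\sum x_iB_i-xB_1$ is principal, so it equals $\dv(y^u)$ for some $u\geq0$. The function $\psi/y^u$ restricts to a nonzero constant $\lambda$ on $B_2$. Thus $\psi-\lambda y^u\in R$ has larger order along $B_2$ than $\psi$.

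Starting from $\psi=\phi$, after at most $M+1$ such steps we reach either $\psi=0$ or $x>M$. This proves $(*)$.

\smallskip
\emph{Step 3: restriction to the other components.} Suppose that $b_l\geq2$ for some $l>s$. Then $\theta_l\neq0$ by \eqref{eq:restr}. Let $\Sigma$ be the set of points of $B'\cap(B_{s+1}\cup\dots\cup B_t)$ which are not edges. The function $\phi$ is regular and invertible at these points. Both $B_l$ and $B_h$ meet $\Sigma$: the first because $b_l\geq2$, the second because $Q_h\in B_1$ or $s\geq3$.

If $\tau=0$, then by $(*)$ the function $\phi|_{B_l}$ takes a nonzero value with multiplicity at least $m$. For large $m$ this contradicts Lemma~\ref{lm:unit}. So $\tau>0$, and we can define rational functions
$$g_l=\frac{\theta_l}{dy/y}\quad\text{on }B_l^\nu,\qquad g_h=\frac{\theta_h}{dy/y}\quad\text{on }B_h^\nu.$$
In $(*)$ we have $F(0)\neq0$. At each point of $\Sigma$ on the respective curve, $g_l$ and $g_h$ agree with $yF'(y)/(eF(y))$ to order at least $m$. They do not depend on $m$. Hence all their Puiseux expansions in $y$ at points of $\Sigma$ are one and the same series $G\in y\C[[y]]$.

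We have $G\neq0$, so $\theta_h\neq0$. If $Q_h\in B_1$, this implies $b_h\geq2$ by \eqref{eq:restr}. In particular, when $s=2$ we may and do take $l=h$.

The function $y$ has degree $\tau b_l\geq2\tau$ on $B_l^\nu$. So $g_l$ has $\tau b_l$ Puiseux expansions over $y=0$, one for each embedding of $\C(B_l)$ over $\C(y)$ into the Puiseux field. They are all centered at points of $\Sigma$, unless $Q_l\in B_i\subset B'$. In that case $s\geq3$, and only $\tau\alpha_i<\tau$ of them are centered at $Q_l$. Thus more than half of the expansions equal $G$. Every conjugate of $g_l$ over $\C(y)$ occurs equally often among them, so $G\in\C(y)$. Consequently $g_h=G(y)$ on $B_h^\nu$.

We now compare residues, using \eqref{eq:restr}. If $Q_h\in B'$, then $y(Q_h)=0$ and $g_h(Q_h)\neq0=G(0)$, a contradiction. If $Q_h\in B_1$, then $g_h$ takes the value $(1-b_h)/\tau$ at $Q_h$, and the value $1/\tau$ at the other $b_h-1\geq1$ points of $B_1\cap B_h$. This is again a contradiction, since $y=\infty$ at all these points.
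\end{proof}

\begin{prop}\label{pr:star}
The tree $T$ is a star. Renumber its vertices so that the center is $1$. For large $j$, the integers $d=d_j$ and $a_i=(C_j\cdot B_1)_{B_1\cap B_i}$ satisfy $\gcd(a_i,d)=1$ and $dB_1\sim a_2B_2+\dots+a_tB_t$.
\end{prop}

\begin{proof}
We keep the numbering of Lemma~\ref{lm:limit} until the last step, and write $C=C_j$. By Proposition~\ref{pr:ones}, any two of $B_1,\dots,B_t$ meet in exactly one point.

\smallskip
\emph{Step 1: the branches of $C$.} Since $T$ is a tree, there are nonzero integers $e_i$ with
$$e_i(C\cdot B_i)_p+e_{i'}(C\cdot B_{i'})_p=0$$
at every edge $p\in B_i\cap B_{i'}$. The divisor $E=\sum e_iB_i$ satisfies $\nu^*E=0$. Hence $d\sum e_i=0$ and $E\equiv0$, so $\cO_S(E)$ has a Hermitian metric of zero curvature. The norm of its canonical section is locally $|f|$, for a meromorphic function $f$ with divisor $E$. The logarithm of this norm is harmonic on $C^\nu$, hence constant. So $f$ is constant on each branch of $C$.

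At an edge $p\in B_i\cap B_{i'}$, choose local equations $z,w$ of the two components such that $f=z^{e_i}w^{e_{i'}}$. Let $a,b$ be their orders on $C$. Then $w^a/z^b$ is a constant $\lambda\neq0$ on $C$. Comparing intersection numbers with $w=0$, we see that $C$ has equation
\begin{equation}\label{eq:binom}
w^a-\lambda z^b=0
\end{equation}
at $p$. As $C$ is unibranch there, $\gcd(a,b)=1$.

\smallskip
\emph{Step 2: linear equivalences.} For $i\leq t$ put
$$\textstyle D_i=\sum_{l\leq t,\ l\neq i}(C\cdot B_i)_{B_i\cap B_l}\,B_l.$$
Then $D_i\equiv dH$ and $D_i|_{B_i}=C|_{B_i}$. Let $\mu$ be the minimum, over the edges $p\in B_2$, of the contact of $C$ at $p$ with the component other than $B_2$. By Lemma~\ref{lm:limit}(b),(c), $\mu/d$ is bounded away from zero as $j\to\infty$. By \eqref{eq:binom}, the canonical rational section of $\cO_S(C-D_2)$ restricts to a nowhere vanishing regular section on the scheme $\mu B_2$.

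Call an integral curve \emph{null} if it has degree zero with respect to $H$. Null curves are disjoint from $B_1,\dots,B_t$. Let $Z$ be the $\Q$-combination of null curves such that $C-D_2+Z$ is orthogonal to every null curve. It depends linearly on the class of $C-D_2$, so the class $u=(C-D_2+Z)/\mu$ tends to $0$.

Write $H\equiv A+A'$ with $\Q$-divisors $A$ ample and $A'$ effective. For large $j$, the class $A-u$ is ample, $H-u$ is nonnegative on every component of $A'$, and $(H-u)^2>0$. Thus $H-u$ is nef and big, and \eqref{eq:KV} gives
$$H^1\bigl(S,\cO_S(C-D_2+\lfloor Z\rfloor-\mu B_2)\bigr)=0.$$
Therefore $\cO_S(C-D_2+\lfloor Z\rfloor)$ has a global section which agrees on $\mu B_2$ with its canonical rational section. The zeros of this global section miss $B_2$, so they are null curves. The quotient of the two sections is a rational function $\phi$ with
$$\dv\phi=C-D_2+Z',\qquad\ord_{B_2}(\phi-1)\geq\mu,$$
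where $Z'$ is supported on null curves. In particular $\cO_S(D_i-D_2)|_{B_i}$ is trivial, and Lemma~\ref{lm:lef} gives $D_i\sim D_2$ for all $i\leq t$.

\smallskip
\emph{Step 3: the shape of $T$.} If $s=t$, then $T$ is a star. If $s<t$, then $d_j\to\infty$, because $c_{t,j}\geq1$ and $c_{t,j}/d_j\to0$. Hence $\mu\to\infty$. Let $i\neq2$ be a vertex not adjacent to $2$. The zeros and poles of $\phi|_{B_i}$ lie in $N$, and $\phi|_{B_i}-1$ vanishes to order at least $\mu$ at $B_i\cap B_2$. By Lemma~\ref{lm:unit}, $\phi|_{B_i}$ is constant for large $j$. So $C|_{B_i}=D_2|_{B_i}$, and the vertices $i$ and $2$ have the same neighbors.

If there is no such $i$, then $T$ is a star with center $2$. Otherwise $2$ has only one neighbor, since $T$ has no cycles, and $T$ is a star centered at that neighbor.

Finally, renumber so that the center is $1$. Then $D_1=\sum a_iB_i$ and $D_2=dB_1$, and the two contacts at $B_1\cap B_i$ are $a_i$ and $d$. Steps 1 and 2 complete the proof.
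\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take any infinite subset of $\Hyp(B,n-1)$. We show that (i) and (ii) hold, and that the subset contains a curve with exactly $n-1$ places. The latter fact implies that $\Hyp(B,n-2)$ is finite.

All but finitely many curves meet every $B_i$, so the subset contains a sequence $(C_j)$ as above. If $t=n$, Propositions~\ref{pr:ones} and \ref{pr:star} give all our assertions.

Assume $t<n$. Let $y_j$ be a function with divisor $\sum a_iB_i-dB_1$, as in Proposition~\ref{pr:star}. It has no zeros or poles on $C_j^\nu$, so it takes a constant value $\lambda_j\in\C^*$ there. On $B_n^\nu$ it is nonconstant, with zeros and poles in $N$. By Lemma~\ref{lm:unit}, applied at each branch of $B_n$, the contacts of $C_j$ with $B_n$ are bounded independently of $j$. As $C_j$ has at most $n-1$ places, $C_j\cdot B_n$ is bounded. Since $(C_j\cdot B_n)/d_j\to H\cdot B_n>0$, the $d_j$ are bounded.

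We may therefore assume that $d$, the $a_i$ and $y=y_j$ do not depend on $j$. The curve $C_j$ is a component of the member $F_{\lambda_j}$ of the pencil $F_\lambda=\dv(y-\lambda)+dB_1$. The residual divisor consists of null curves, because $F_\lambda\cdot H=d=C_j\cdot H$. All but finitely many $F_\lambda$ contain no null curve, and meet $B_{t+1}\cup\dots\cup B_n$ transversally at smooth points of $B$. So for large $j$ we have $C_j=F_{\lambda_j}$, and this curve has
$$\textstyle t-1+d\sum_{l>t}H\cdot B_l\geq n-1$$
places. Equality must hold, so $d=1$ and $B_l\equiv H$ for all $l$. This gives (i), and (ii) with $a_l=0$ for $l>t$.

Conversely, assume (i) and (ii), and define $y$ and $F_\lambda$ as above. For $\lambda\in\C^*$, the divisor $F_\lambda$ contains no component of $B$. It meets $B_1$, and the $B_i$ with $a_i>0$, only at the points $B_1\cap B_i$ with $a_i>0$. In suitable coordinates at such a point it has equation $w^{a_i}=\lambda z^d$, so it has one branch. If $a_i=0$, then $d=1$ and $F_\lambda\cdot B_i=1$. Hence every component of every such $F_\lambda$ belongs to $\Hyp(B,n-1)$.
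\end{proof}

\begin{remark}\label{rk:godeaux}
Let $S$ be the Godeaux surface, the quotient of $x_1^5+\dots+x_4^5=0$ by the free action $x_i\mapsto\zeta^ix_i$ of the fifth roots of unity. Let $B_i$ be the image of $x_i=0$, for $i=1,2,3$. These ample curves satisfy (i), and $2B_2\sim B_1+B_3$. So $\Hyp(B,2)$ is infinite, although $S$ is of general type.

Condition (ii) does not follow from (i). On the symmetric square of a curve $X$ of positive genus, the curves $B_i=p_i+X$ satisfy (i). Condition (ii) would give $dp_1\sim\sum a_ip_i$, which fails for very general points $p_i\in X$.
\end{remark}

\begin{remark}\label{rk:sharp}
Fix distinct points $Q_1,\dots,Q_n$ on the line $z=0$ in $\PP^2$. Let $B_i=\{F_i=0\}$ be a general curve of degree $b$ meeting this line only at $Q_i$. For $\lambda\neq0$, the curve $z^{nb}=\lambda F_1\cdots F_n$ meets $B$ only at the $Q_i$, where it is smooth. Thus $\Hyp(B,n)$ is infinite, however large $b$ is.

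If $B\subset\PP^1\times\PP^1$ consists of a fiber and $n-1$ general curves of type $(1,1)$, then the other fibers of that ruling lie in $\Hyp(B,n-1)$. So one component with $B_i^2=0$ cannot be allowed. Finally, if $B$ consists of two smooth conics meeting at a single point, their pencil shows that $\Hyp(B,1)$ is infinite. So the nodal assumption is needed too.
\end{remark}

\section{Emptiness}

In the rest of the paper every $B_i$ is very ample, so every $C\in\Hyp(B,n-1)$ has a tree. The next proof extends the transversality argument of \cite[Theorem 4.2]{CT2}.

\begin{prop}\label{pr:mult}
If $B_i\sim m_iH_i$ with $H_i$ very ample and $m_i\geq n$ for all $i$, then $\Hyp(B,n-1)$ is empty. This can fail if $m_i=n-1$ for all $i$.
\end{prop}

\begin{proof}
Let $C\in\Hyp(B,n-1)$, and take a tree of $C$. At each edge $p$, at most one of the two contacts exceeds $\mult_p(C)$. There are more vertices than edges, so for some vertex $i$ we have
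$$m_i(H_i\cdot C)=\sum_{p\in C\cap B_i}\mult_p(C)\leq(n-1)(H_i\cdot C).$$
Hence $m_i\leq n-1$.

For the second assertion, take distinct points $P_2,\dots,P_n$ on a line $C\subset\PP^2$. Let the $B_i$ be general curves of degree $n-1$ subject to $B_1|_C=\sum P_i$, and $B_i|_C=(n-1)P_i$ for $i\geq2$. They are smooth and transverse at the $P_i$, and Bertini's theorem applies elsewhere. So $B$ is an $n$C-curve, and $C\in\Hyp(B,n-1)$.
\end{proof}

\begin{prop}\label{pr:gen}
Let $S\not\cong\PP^2$, let $L_1,\dots,L_n$ be very ample, and let $B$ be general in $|L_1|\times\dots\times|L_n|$. Then $C\in\Hyp(B,n-1)$ if and only if $C$ is a fiber, through a point of $N$, of a $\PP^1$-bundle structure on $S$ of which all the $B_i$ are sections. Such a curve has exactly $n-1$ places.
\end{prop}

\begin{proof}
These fibers clearly lie in $\Hyp(B,n-1)$. For the converse, note that $L_i^2\geq2$. Let $B$ be, for now, any $n$C-curve with $B_i\in|L_i|$, and let $C\in\Hyp(B,n-1)$. Take a tree of $C$, with vertex set $I$, and put $e=\min_{i\in I}C\cdot B_i$. Let $A_p$ be the product of the two contacts at the edge $p$. Lemma~\ref{lm:tree}, with $x_{p,i}=(C\cdot B_i)_p/(C\cdot B_i)$, and the Hodge index theorem give
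\begin{equation}\label{eq:gen}
\textstyle A_p\geq e^2\pi_p,\qquad\sum\pi_p\geq1,\qquad C^2\leq e^2/2.
\end{equation}
By adjunction and Lemma~\ref{lm:branch}(c), $C^2+K_S\cdot C+2\geq\sum A_p-B\cdot C$. Hence
$$e^2/2\leq(K_S+B)\cdot C+2\leq\kappa e+2,$$
where $\kappa$ is chosen so that every $\kappa L_i-K_S-\sum L_j$ is nef. So the curves $C$ lie in a bounded family independent of $B$. There are finitely many possibilities for their numerical classes and contacts, and the loci considered below are constructible.

Let $1$, say, be a leaf of the tree, with edge $P\in B_1\cap B_2$.

Suppose first that $C\cdot B_1\geq2$. Then $\mult_P(C)<C\cdot B_1$, so $a:=(C\cdot B_2)_P$ equals $\mult_P(C)$. Also $\pi_P\leq a/e$. Fix $B_2,\dots,B_n$ and $P$, and let $B_1$ vary. We claim that only finitely many curves $C$ arise. Otherwise two of them, $C\neq C'$, have the same class, tree and contacts. Then \eqref{eq:gen} and Lemma~\ref{lm:branch}(b) give
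$$\frac{e^2}2\geq C\cdot C'\geq a^2+\sum_{p\neq P}A_p\geq a^2+e^2-ae\geq\frac{3e^2}4,$$
which is absurd. Each of these finitely many curves spans at least a plane in the embedding by $L_1$. So the members of $|L_1|$ meeting it only at $P$ have codimension at least $2$. As $P$ moves in a curve, this case does not occur for general $B$.

Hence, for general $B$, the curve $C$ is a line in the embedding by $L_1$, and $C^2\leq0$ by \eqref{eq:gen}. The irreducible families of such lines have dimension $f\leq1$, and if $f=1$ their members are the fibers of a $\PP^1$-bundle. Let $l_i\geq1$ be the dimension of the span of $C$ in the embedding by $L_i$. Prescribing the divisor $B_i|_C$ imposes $l_i$ conditions on $B_i$, and the choice of $C$ with $k$ places depends on $f+k$ parameters. Since $B$ is general,
$$\textstyle n\leq\sum l_i\leq f+k\leq1+(n-1).$$
So $f=1$, $k=n-1$, and $C\cdot B_i=1$ for all $i$.
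\end{proof}

\section{Hyperbitangency}

In this section $n=3$, and we write $d_i=C\cdot B_i$. The genus estimate below refines the one in the proof of \cite[Proposition 4.3]{CT2}.

\begin{prop}\label{pr:types}
Let $C\in\Hyp(B,2)$. After renumbering, $C\cap B=\{P,Q\}$ with $P\in B_1\cap B_2$, and one of the following holds.
\begin{enumerate}[(I)]
\item $Q\in B_3\smallsetminus N$ and $d_1=1$.
\item $Q\in B_1\cap B_3$ and $d_2=1$.
\item $Q\in B_1\cap B_3$ and $2\leq d_1\leq\min(d_2,d_3)$. In the embedding by $B_1$, the curve $C$ is a rational plane curve, tangent to $B_2$ at $P$ and to $B_3$ at $Q$. Its multiplicities $a$ at $P$ and $c$ at $Q$ satisfy $a+c=d_1$. Moreover $a=1$ if $d_2>d_1$, and $c=1$ if $d_3>d_1$.
\end{enumerate}
In particular $\Hyp(B,2)=\cE(B)$.
\end{prop}

\begin{proof}
If the tree of $C$ has a single edge $P\in B_1\cap B_2$, then $\mult_P(C)=\min(d_1,d_2)$. This forces the minimum to be $1$, and we are in case (I).

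Otherwise the edges are $P\in B_1\cap B_2$ and $Q\in B_1\cap B_3$. If $d_2$ or $d_3$ equals $1$ we are in case (II), so assume $d_2,d_3\geq2$. Then $a<d_2$ and $c<d_3$. This gives the tangencies, and shows that $a,c$ are the contacts with $B_1$, so $a+c=d_1$. In the embedding by $B_1$, every hyperplane through $P$, $Q$ and a third point of $C$ contains $C$. Hence $C$ is a plane curve. With $e=\min d_i\geq2$, Lemma~\ref{lm:branch}(c) gives
\begin{align*}
(e-1)(e-2)\geq2p_a(C)&\geq2g(C)+(a-1)(d_2-1)+(c-1)(d_3-1)\\
&\geq(d_1-2)(e-1).
\end{align*}
So $d_1=e$ and equality holds throughout, which proves (III).
\end{proof}

\begin{remark}\label{rk:conics}
For $n=3$, the example in Proposition~\ref{pr:mult} consists of three conics, a configuration already considered by Dethloff, Schumacher and Wong \cite{DSW}. No component is primitive and yet $\cE(B)\neq\emptyset$, contrary to \cite[Theorem 4.2]{CT2}. The reason is that the equality case of \cite[Lemma 2.4(b)]{CT2} fails for a line and twice the hyperplane class.

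This is the only obstruction. If no $B_i$ is primitive, every $C\in\cE(B)$ is of type (III). Write $B_1\sim mH$ with $H$ very ample and $m\geq2$. Then
$$(d_1-1)(d_1-2)=2p_a(C)\leq(d_1/m-1)(d_1/m-2),$$
which forces $m=2$ and $C\cdot H=1$.
\end{remark}

Put $n_{ij}=B_i\cdot B_j$ and $\sigma=n_{12}n_{13}+n_{12}n_{23}+n_{13}n_{23}$. Since $|N|=n_{12}+n_{13}+n_{23}$, we have $3\sigma\leq|N|^2$.

\begin{thm}\label{th:count}
If $B$ is not a union of three lines in $\PP^2$, then $|\cE(B)|\leq2\sigma\leq\frac23|N|^2$.
\end{thm}

\begin{proof}
\emph{Case 1: $B_i^2\geq2$ for all $i$.} Then all $n_{ij}\geq2$. For $P\in N$ and $B_i\ni P$, embed $S$ by $|B_i|$ and choose a hyperplane containing the tangent plane at $P$. It cuts out a divisor $T_{P,i}\in|B_i|$, which contains every line on $S$ through $P$ in this embedding. Let $B_{h(P)}$ be the component not containing $P$. For $C\in\cE(B)$ set
$$\omega(C)=\sum_{(P,i):\ C\subset T_{P,i}}C\cdot B_{h(P)}.$$
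Then $\sum_C\omega(C)\leq\sum_{(P,i)}B_i\cdot B_{h(P)}=2\sigma$. So at most $\sigma$ curves have $\omega(C)\geq2$.

We now use the numbering of Proposition~\ref{pr:types}. A curve of type (II) lies in $T_{P,2}$, and also in $T_{Q,3}$ if $d_3=1$, so it has $\omega\geq2$. The same holds for a curve of type (I) with $d_2=1$, and for a curve of type (III) contained in $T_{P,1}$ or $T_{Q,1}$. It suffices to show that, among the remaining curves, at most $n_{12}n_{13}$ have a given component in the role of $B_1$. Summing over the three components then gives at most $\sigma$ further curves.

Embed $S$ by $|B_1|$. Let $u$ be the number of $P\in B_1\cap B_2$ such that the tangent line to $B_2$ at $P$ lies on $S$. Define $v$ in the same way for $B_3$. The remaining curves of type (I) are among these $u+v$ lines.

Let $C$ be a remaining curve of type (III), and let $\Pi$ be its plane. The tangent line to $B_2$ at $P$ meets the hyperplane of $B_1$ only at $P$. So this line and $Q$ span $\Pi$, and $\Pi$ is determined by $(P,Q)$. If $\Pi$ contained a second curve of $S$ through $P$, the union of the two curves would be singular at $P$. Then $\Pi$ would be the tangent plane of $S$ at $P$, and $C\subset T_{P,1}$, which is excluded. The same applies to $Q$. Therefore $C$ is determined by $(P,Q)$, and neither $P$ nor $Q$ is among the $u+v$ points above. The number of curves in question is thus at most
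$$u+v+(n_{12}-u)(n_{13}-v)\leq n_{12}n_{13}.$$
Indeed, the left side is affine in each of $u\in[0,n_{12}]$ and $v\in[0,n_{13}]$, and the inequality holds at the four corners because $n_{12},n_{13}\geq2$.

\smallskip
In the other cases $S=\PP^2$, and the components have degrees $1=b_1\leq b_2\leq b_3$ with $b_3\geq2$. Curves of types (I) and (II) are lines. For a curve of type (III), the component through both $P$ and $Q$ is a line.

\smallskip
\emph{Case 2: $b_2\geq2$.} Every line in $\cE(B)$ is tangent to a component at a point of $N$, so there are at most $2|N|\leq4b_2b_3$ of them. The curves of type (III) are conics with contact at least $4$ with $B_2$ at $P$ and with $B_3$ at $Q$. By B\'ezout's theorem there is at most one for each pair $(P,Q)$. Thus $|\cE(B)|\leq5b_2b_3\leq\sigma$.

\smallskip
\emph{Case 3: $b_2=1$.} Put $b=b_3$ and $P=B_1\cap B_2$. Choose affine coordinates in which $B_2$ is the line at infinity and $B_1=\{x=0\}$. As $P\notin B_3$, the curve $B_3$ has an equation $F(x,y)$ which is monic of degree $b$ in $y$. Its discriminant is a nonzero polynomial in $x$ of degree at most $b(b-1)$. It vanishes to order at least $b-1$ at each line of $\cE(B)$ through $P$, so there are at most $b$ such lines. Any other line of $\cE(B)$ is tangent to $B_3$ at one of its $2b$ points in $N$, or else $b=2$ and it joins a point of $B_1\cap B_3$ to a point of $B_2\cap B_3$. This gives at most $3b+4$ lines.

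Let $C$ be of type (III) and degree $d\geq 2$, passing through $P$ and, say, $Q\in B_1\cap B_3$. Then $\mult_P(C)=d-1$, so $x$ has degree one on $C^\nu$, and $C$ is the graph of a polynomial $f(x)$ of degree $d$. We have $F(x,f(x))=\lambda^bx^{bd}$, where $\lambda$ is the leading coefficient of $f$. Hence
$$\deg(f^b-\lambda^bx^{bd})\leq(b-1)d+1,$$
and so $f-\lambda x^d$ has degree at most $1$. The branch of $B_3$ at $Q$ is the graph of a power series congruent to $f$ modulo $x^{bd}$. Thus $f$ is that series truncated after its first nonlinear term, and $C$ is determined by $Q$. There are $2b$ choices of $Q$ on $B_1\cup B_2$. Altogether
\[|\cE(B)|\leq5b+4\leq2b(b+2)=2\sigma.\qedhere\]
\end{proof}

\begin{remark}
Let $S\subset\PP^3$ be the surface $x_0^m+x_1^m+x_2^m+x_3^m=0$, with $m\geq2$, and let $B_i=\{x_i=0\}$ for $i=1,2,3$. Then $|N|=3m$. The lines
$$x_0=\zeta x_3,\quad x_1=\eta x_2\qquad(\zeta^m=\eta^m=-1),$$
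and those obtained by permuting $x_1,x_2,x_3$, give $3m^2=|N|^2/3$ elements of $\cE(B)$. So the quadratic growth is optimal. For $m=2$, the set $\cE(B)$ also contains the $12$ smooth conics cut out by the planes $x_0=\sqrt{-1}\,(\pm x_i\pm x_j)$, for $1\leq i<j\leq3$. Hence $|\cE(B)|=24=\frac23|N|^2$. This completes the proof of Theorem~\ref{th:va}.
\end{remark}

The proof of Proposition~\ref{pr:gen} uses $B_i^2\geq2$, and we have not extended it to plane curves containing lines. This leaves the following question, whose answer is known to be affirmative for $n=3$; see \cite{CT1}.

\begin{question}
Let $B\subset\PP^2$ be a general curve with $n$ components and total degree at least $n+2$. Is $\Hyp(B,n-1)$ empty?
\end{question}

\end{document}
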